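# Existence of the phase transition for an infection with death in a moving population

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $B+A\to 2B$ model with death on a graph. Each vertex starts with $\mathrm{Poisson}(\lambda)$ susceptible particles, which perform random walks at rate $a$. A susceptible particle that meets an infected one becomes infected, walks at rate $b$ for time $t$, and is removed. The case $a=0$ is the frog model. For $a>0$ the process is not Abelian and is not known to be monotone. For all $a,b>0$ we prove that there is a phase transition in each of $\lambda$ and $t$ on non-amenable graphs of bounded degree and on quasi-transitive graphs of superlinear polynomial growth. On quasi-transitive graphs of exponential growth we prove a phase transition in $\lambda$. We also construct a graph of bounded degree with $p_c<1$ on which the infection dies out for all parameters. This answers the existence part of a question of Angel, de la Riva, Hermon and Shi.

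**Mathematics Subject Classification (2020):** 60K35, 60G50, 82C22.

## 1 Introduction

The spread of an infection among moving particles has been studied mostly on $\mathbb Z^d$, beginning with Kesten and Sidoravicius [14, 15]. When the healthy particles stand still, one obtains the frog model. Its phase transition was found by Alves, Machado and Popov [1], and was recently studied on general graphs by Angel, de la Riva, Hermon and Shi [2]. This paper determines which of the existence theorems of [2] remain true when every particle moves.

Throughout, $G=(V,E)$ is an infinite connected graph with degrees at most $\Delta$, origin $o$, distance $d$ and balls $B_x(r)$. Fix rates $a,b>0$. At time zero each vertex carries an independent $\mathrm{Poisson}(\lambda)$ number of particles of type $A$, and one particle of type $B$ is added at $o$. Particles of type $A$ perform independent simple random walks at rate $a$. An $A$-particle that shares a vertex with a $B$-particle is *infected* and turns into type $B$ at once. A $B$-particle walks at rate $b$ and is removed at time $t$ after its infection. The infection *survives* if infinitely many particles are infected, and $\Theta(\lambda,t)$ denotes the probability of this event.

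In the frog model the set of activated particles does not depend on the order in which trajectories are revealed, so a proof of survival may discard any part of the process. For $a>0$ nothing can be discarded. A branch of the infection that arrives early and then dies removes particles that a later branch would have needed, and the resulting hole spreads by diffusion. It is not known whether $\Theta$ is monotone in either parameter. We therefore say that there is a *phase transition* in one parameter if, for every value of the other, $\Theta=0$ at all small values and $\Theta>0$ at all large values.

For the frog model, [2, Theorems 1.4 and 1.5] give the following:

- extinction for small $\lambda t$, and for all parameters on quasi-transitive graphs of linear growth;
- survival for large $t$ on non-amenable graphs and on quasi-transitive graphs of superlinear polynomial growth;
- survival for large $\lambda$ whenever the bond percolation threshold satisfies $p_c(G)<1$.

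The authors single out the following problem as fundamental.

**Question 1.1** ([2, Question 1.12]). Do these theorems, and the sharpness theorem of [2], hold when the $A$-particles move?

Recall that $G$ is *quasi-transitive* if its automorphism group has finitely many orbits. It is *non-amenable* if the ratio of boundary to volume is bounded below over finite sets. It has *linear growth* if $|B_o(n)|=O(n)$, and superlinear growth otherwise. We need one further notion.

**Definition 1.2.** A *planar projection* of $G$ is a map $\pi:V\to\mathbb R^2$ with harmonic coordinates such that $\pi(o)=0$, $\|\pi(x)-\pi(y)\|\le1$ for neighbors $x,y$, and the following holds for some $r,c>0$. For every $x\in V$ and every unit vector $e$, some $y\in B_x(r)$ has $|\langle\pi(y)-\pi(x),e\rangle|\ge c$.

Every quasi-transitive graph of superlinear polynomial growth has a planar projection. So does the standard Cayley graph of the Grigorchuk group, which has intermediate growth. Both facts are proved in the appendix.

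**Theorem 1.3.** *Let $a,b>0$. The constants $c,C>0$ below depend only on $G,a,b$.*

1. *Suppose that $G$ is quasi-transitive of superlinear polynomial growth or, more generally, has a planar projection. Then $\Theta(\lambda,t)\to1$ as $t\to\infty$ for every $\lambda>0$, and as $\lambda\to\infty$ for every $t>0$. In both limits, with probability tending to one, the largest distance reached by the infection grows at least linearly in time.*
2. *If $G$ is non-amenable, then $\Theta(\lambda,t)\ge1-e^{-c\lambda t}$ whenever $\lambda t\ge C$.*
3. *If $G$ is quasi-transitive of exponential growth, then $\Theta(\lambda,t)\ge1-e^{-c\lambda\min\{t,1\}}$ whenever $\lambda\min\{t,1\}\ge C$.*

**Theorem 1.4.** *If $\lambda t(a+b)\Delta<1$, or if $G$ has linear growth, then $\Theta(\lambda,t)=0$.*

On a non-amenable graph, the boundary between the phases is thus confined to a region $c\le\lambda t\le C$. The remaining existence theorem of [2] does not extend.

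**Theorem 1.5.** *There is a graph with degrees at most $4$ and $p_c<1$ on which $\Theta(\lambda,t)=0$ for all $\lambda,t,a,b>0$.*

These three theorems settle the existence part of Question 1.1 for graphs of bounded degree.

**Remark 1.6.** Suppose the lifespans are i.i.d., finite, and at least $t$ with probability at least $1/2$. In the proof of Theorem 1.3 one may then count only the long-lived particles, which changes the constants. The conclusions hold conditionally on the first particle being long-lived. This covers exponential lifespans.

### 1.1 Questions and related works

The closest earlier result is due to Dauvergne and Sly [8]. They proved survival on $\mathbb Z^d$, $d\ge2$, for $a=b$ and exponential lifespans of large mean. They also remarked that a variant of their argument should give survival at high density. Kesten and Sidoravicius [15] had noted that their method for reinfection applies with immunity when the two types perform the same walk. Without death, linear growth on $\mathbb Z^d$ for $a\ne b$ was proved in [7].

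Brownian versions with removal are studied in [11, 13, 23]. Models with reinfection are studied in [3, 9], the latter on fractal graphs. For recent work on the frog model itself, see [18]. We know of no earlier survival theorem for the present model with $a>0$ and $a\ne b$, or with $a>0$ beyond $\mathbb Z^d$.

We do not prove sharpness. That would first require a single critical value, and related growth models are known not to be monotone [6].

**Question 1.7.** On a transitive graph, is the set of $\lambda$, or of $t$, with $\Theta(\lambda,t)>0$ a half-line?

**Question 1.8.** Is there a phase transition in both parameters on every quasi-transitive graph of superlinear growth?

For Question 1.8, the open cases are amenable graphs without a planar projection. Among these, only the transition in $t$ is missing when the growth is exponential. By Theorem 1.5, a proof must use more than $p_c<1$.

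## 2 Preliminaries

We write $\mathbb P^a_x$ for the law of the rate-$a$ walk from $x$, and $P_s(x,y)$ for the heat kernel of the rate-one walk. Paths are right-continuous.

**The scanning procedure.** Each initial $A$-particle has a *mark* $\omega=(\alpha,\beta,u)$. The path $\alpha$, defined for all times, is followed while the particle has type $A$. The family $\beta=(\beta^x)_{x\in V}$ contains a path from each vertex, and a particle infected at $x$ follows $\beta^x$. The label $u\in[0,1]$ breaks ties. The marks form a Poisson process whose intensity $\mu$ is the product of $\lambda\sum_x\mathbb P^a_x$, $\bigotimes_x\mathbb P^b_x$ and Lebesgue measure.

The measure $\nu=\sum_x\deg(x)\mathbb P_x^a$ is stationary and reversible, and the $\alpha$-marginal of $\mu$ lies between $(\lambda/\Delta)\nu$ and $\lambda\nu$. Hence
$$\mu(\alpha(s)=x)\le\lambda\Delta,\qquad \mu(\alpha\text{ jumps onto }x\text{ during }[s,s+r])\le\lambda\Delta ar,\tag{2.1}$$
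and, for any set $\mathcal A$ of paths,
$$\mu\big(\alpha(s)=x,\ (\alpha(s-r))_{0\le r\le s}\in\mathcal A\big)\ge(\lambda/\Delta)\,\mathbb P^a_x(\mathcal A).\tag{2.2}$$

Number the infected particles in order of infection, starting with $0$. Particle $i$ is infected at vertex $x_i$ at time $s_i$ and then follows a path $\beta_i$. Put
$$I_n=\{(\beta_i(r),s_i+r):i\le n,\ 0\le r<t\},\qquad I=\bigcup_nI_n,$$
and let $\mathcal F_n$ be generated by the marks of particles $0,\dots,n$.

We construct the process in stages. At stage $n$, assign to each mark the first time $T$ at which $\alpha$ meets $I_n$. Examine the marks with $T<\infty$ that have not been examined before, in lexicographic order of $(T,u)$, until a particle is found. This is particle $n+1$, with mark $\omega_{n+1}$. If none is found, the infection dies out. Let $D_n$ be the set of marks examined at stage $n$, and let $D=\bigcup_nD_n$.

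Given $\mathcal F_n$, the remaining particles form a Poisson process on the unexamined marks. The order does not involve $\beta$, so $\beta_{n+1}$ is a fresh walk from $x_{n+1}$. For $\omega\in D_n$, the sets $I_n$ and $I$ agree up to time $T$. Thus the first point $(X,T)$ at which $\alpha$ meets $I$ is known at stage $n$, and we call it the *contact point* of $\omega$. The lowest-numbered particle present there is the *parent* of $\omega$. This viewpoint on the uninfected particles comes from [7, 21].

A function $F\ge0$ on $D$ is *predictable* if, for each $n$, it agrees on $D_n$ with an $\mathcal F_n$-measurable function of $\omega$. Write
$$\Sigma(F)=\sum_{i\ge1}F(\omega_i),\qquad\Lambda(F)=\int_DF\,d\mu .$$

**Lemma 2.1.** *If $F$ is predictable, then $\mathbb E\,\Sigma(F)=\mathbb E\,\Lambda(F)$. If also $F\le1$, then for $r\ge0$,*
$$\mathbb P\big(\Sigma(F)<\infty,\ \tfrac12\Lambda(F)-\Sigma(F)\ge r\big)\le e^{-r}.$$

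*Proof.* Condition on $\mathcal F_n$. By (2.1), the marks available at stage $n$ have finite measure $m$. Parametrize their order by the measure $y\in[0,m]$ already examined. Ties have measure zero because of the labels. The first particle appears at an exponentially distributed value of $y$, which gives the first assertion stage by stage.

Let $\phi(y)$ be the mean of $e^{-F}$ over the marks at position $y$. Consider
$$\exp\Big(\int_{D_n}(1-e^{-F})\,d\mu-F(\omega_{n+1})\Big),$$
with the last term omitted if no particle is found. Its conditional mean is
$$\int_0^m\phi(y)e^{-\int_0^y\phi}\,dy+e^{-\int_0^m\phi}=1.$$
The product of these variables over the stages is therefore a martingale. Since $1-e^{-F}\ge F/2$, Fatou's lemma and Markov's inequality finish the proof. ∎

**Lemma 2.2.** *There are $\theta\ge1$ and $C$, depending on $\lambda,a,b,\Delta$, with the following property. For $y\in V$ and $s\ge0$, let $\mathcal D$ consist of the particles infected at $y$ during $[s,s+1]$ and their descendants. Then*
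$$\mathbb E\sum_{i\in\mathcal D}e^{d(y,x_i)-\theta(s_i-s)}\le C.$$

*Proof.* A contact point other than $(o,0)$ occurs strictly after the infection of its parent $i$, at a jump of $\alpha$ or of $\beta_i$. Let $J_i$ count the jumps of $\beta_i$. By (2.1), the integral of a function $g(X,T)\ge0$ over such marks is at most
$$\lambda\Delta\int_0^tg(\beta_i(r),s_i+r)\,\big(a\,dr+dJ_i(r)\big).\tag{2.3}$$
Take $g(x,r)=e^{d(y,x)-\theta(r-s)}$. Given the information available before $\beta_i$ is revealed, (2.3) has mean at most
$$g(x_i,s_i)\,\lambda\Delta(a+eb)\int_0^\infty e^{(e-1)br-\theta r}dr .$$
This is at most $g(x_i,s_i)/2$ for large $\theta$. Let $m_n$ be the expectation in the lemma restricted to $i\le n$. Lemma 2.1 and (2.1) give $m_n\le1+\lambda\Delta(1+a)+m_{n-1}/2$. ∎

Taking $(y,s)=(o,0)$ shows that only finitely many particles are infected in finite time. Consequently, $D$ is exactly the set of marks whose path $\alpha$ meets $I$.

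Let $\mathcal G_s$ be generated by the history of the $B$-particles up to time $s$.

**Lemma 2.3.** *Consider a $\mathcal G_s$-measurable collection of $M$ infected particles alive at time $s$. Given $\mathcal G_s$, the probability that none of them has a child after time $s$ is at least $e^{-M(b+\lambda\Delta a)t}$.*

*Proof.* Stop the scan after the marks with $T\le s$. This uses the $B$-paths only up to time $s$. Given $\mathcal G_s$, the uninfected particles are therefore Poisson with intensity at most $\mu$, and the $B$-particles continue as independent walks. It suffices that, during $(s,s+t]$, none of the $M$ particles jumps and no uninfected particle jumps onto their vertices. Now apply (2.1). ∎

**The subcritical phase.** Let $m_n$ be the expected number of infected particles with number at most $n$. Using (2.3) with $g=1$ gives $m_n\le1+\lambda+\lambda t(a+b)\Delta\,m_{n-1}$. If $\lambda t(a+b)\Delta<1$, this sequence is bounded, which proves the first case of Theorem 1.4.

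**The linear growth case.** We follow the argument sketched for $\mathbb Z$ in [8]. By Lemma 2.2, almost surely $d(o,x_i)\le\theta s_i$ for all but finitely many $i$. The expected number of particles whose path $\alpha$ visits $B_o(\theta s)$ by time $s$ is at most $\lambda\,\mathbb E|B_o(\theta s+\mathrm{Poisson}(as))|=O(s)$.

Let $Z_m$ be the number of infections during $((m-1)t,mt]$. Fatou's lemma gives $\liminf m^{-1}(Z_1+\dots+Z_m)<\infty$ almost surely, so $\liminf Z_m<\infty$. Exactly $Z_m$ infected particles are alive at time $mt$. By Lemma 2.3, the conditional probability of extinction given $\mathcal G_{mt}$ does not tend to zero. Lévy's zero-one law completes the proof of Theorem 1.4.

**Overview of the proofs.** The three survival proofs do not select a convenient part of the infection. Each one examines the whole set $I$ and uses Lemma 2.1 to show that a finite $I$ is unlikely. On non-amenable graphs, the spectral gap shows that $I$ always meets many particles, and that each of them enlarges $I$ substantially. In the other two cases we find points that the infection reached so quickly that the population ahead of them is intact. Theorem 1.5 exploits the opposite effect: long thin paths stop the infection but let the depletion through.

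## 3 Existence of the Phase Transition

In this section, constants depend only on $G,a,b$.

### 3.1 Graphs with a Planar Projection

We first prove a statement about functions on $\mathbb Z^2$. It is a version of the encapsulation theorem of Sidoravicius and Stauffer [20], in the spirit of [7]. We give a self-contained proof using Lipschitz envelopes.

Use the sup norm $|\cdot|$ on $\mathbb Z^2$, call points at distance $1$ adjacent, and put $\kappa=64$. Given $\tau:\mathbb Z^2\to[0,\infty]$, call $z$ *fresh* if $\tau_z<\infty$ and $\tau_y\ge\tau_z-\kappa|y-z|$ for all $y$. For $\mathcal B\subseteq\mathbb Z^2$, consider two conditions:

- **(a)** $\tau_0=0$, and every set $\{\tau\le s\}$ is connected;
- **(b)** if $z\notin\mathcal B$ is fresh, then $\tau_y\le\tau_z+1$ whenever $|y-z|\le1$.

**Proposition 3.1.** *For every $\varepsilon>0$ there is $p>0$ with the following property. Let $\mathcal B$ be random, with $\mathbb P(Z\subseteq\mathcal B)\le p^{|Z|}$ for every finite set $Z$ whose points are at mutual distances greater than $6$. Then, with probability at least $1-\varepsilon$, we have $0\notin\mathcal B$, and every $\tau$ obeying (a) and (b) satisfies:*
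$$\text{for each }w\ne0\text{ there is }z\text{ with }|z-w|\le|w|/8\text{ and }\tau_z\le4|w|.\tag{3.1}$$

*Proof.* Set $r_0=R_0=1$ and
$$E_k=110\kappa R_k,\qquad r_{k+1}=3\cdot2^{k+1}E_k,\qquad R_{k+1}=3\cdot4^{k+3}r_{k+1}.$$
Then $\log R_k=O(k^2)$. Let $\mathcal B_0=\mathcal B$. Put $y\in\mathcal B_{k+1}$ if two points of $\mathcal B_k$ within distance $R_{k+1}$ of $y$ are more than $10R_k$ apart.

Membership in $\mathcal B_k$ is witnessed by a binary tree of depth $k$ whose $2^k$ leaves lie in $\mathcal B$. The leaves below a node of level $j$ are within $2R_j$ of it, so distinct leaves are more than $6$ apart. For a given root there are at most $\prod_{j\le k}(2R_j+1)^{4\cdot2^{k-j}}\le C^{2^k}$ such trees. Hence $\mathbb P(y\in\mathcal B_k)\le(Cp)^{2^k}$. For small $p$, with probability at least $1-\varepsilon$,
$$\text{for every }k,\text{ no point of }\mathcal B_k\text{ is within }R_{k+1}\text{ of }0.\tag{3.2}$$
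The rest of the proof is deterministic and assumes (3.2).

Let $\kappa_k=32(1+2^{-k})$ and $v_k=2-2^{-k}$, and define
$$f_k(w)=\min_z\big(\tau_z+\kappa_k|z-w|\big).$$
A minimizer is called a *$k$-source* of $w$. The function $f_k$ is $\kappa_k$-Lipschitz, and $f_{k+1}\le f_k\le\tau$. By the triangle inequality, any $k$-source $y$ satisfies
$$\tau_z\ge\tau_y-\kappa_k|z-y|\quad\text{for all }z.\tag{3.3}$$
If $y$ is a $(k+1)$-source of some point and $z$ is a $k$-source of $w$, then
$$|z-y|\le2^{k+3}|w-y|.\tag{3.4}$$
Indeed, combining $\tau_z+\kappa_k|z-w|\le\tau_y+\kappa_k|y-w|$ with (3.3) at level $k+1$ gives $(\kappa_k-\kappa_{k+1})|z-y|\le2\kappa_k|w-y|$.

We prove the following statement by induction.

> $(\mathrm P_k)$ If $w$ has a $k$-source outside $\mathcal B_k$, then $f_k(w')\le f_k(w)+v_kr_k$ whenever $|w'-w|\le r_k$.

A $0$-source $z\notin\mathcal B$ of $w$ is fresh by (3.3). If $z\ne w$, then by (b) a neighbor of $z$ closer to $w$ gives a smaller value in the definition of $f_0(w)$. So $z=w$, and (b) gives $(\mathrm P_0)$.

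Assume $(\mathrm P_k)$, and let $y\notin\mathcal B_{k+1}$ be a $(k+1)$-source of $w$. Write $\rho=10R_k$ and $\ell=4\rho$. The set $Q$ of points of $\mathcal B_k$ within $R_{k+1}$ of $y$ has diameter at most $\rho$. Call a point *shaded* if it has a $k$-source in $\mathcal B_k$. Then $(\mathrm P_k)$ applies at all unshaded points.

*Claim. If $|x-y|\le2r_{k+1}$ and $z\in\mathcal B_k$ is a $k$-source of $x$, then $z\in Q$ and $|x-z|<\ell$.*

By (3.4), $|z-y|\le2^{k+4}r_{k+1}$, so $z\in Q$. Let $S$ be the sphere of radius $\ell$ around $z$, which is a cycle of length $8\ell$. Its points are within $3\cdot2^{k+3}r_{k+1}$ of $y$. By (3.4), their $k$-sources are within $R_{k+1}$ of $y$. A shaded point of $S$ therefore has a source in $Q$. By (3.3) applied to $z$, the value of $f_k$ at such a point is at least
$$\tau_z-\kappa_k\rho+\kappa_k(\ell-\rho)\ge\tau_z+16\ell .$$

By (3.2), $|z|>\ell$, so (a) provides a point of $S$ at which $f_k\le\tau\le\tau_z$. Every point of $S$ can be reached from it by at most $5\ell/r_k$ hops along $S$, each of length at most $r_k$. Apply $(\mathrm P_k)$ hop by hop. The value of $f_k$ stays at most $\tau_z+10\ell$, so no shaded point is met. Thus $f_k\le\tau_z+10\ell$ on $S$.

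If $|x-z|\ge\ell$, a geodesic from $z$ to $x$ crosses $S$ at a point $x'$. There $f_k(x')\ge f_k(x)-\kappa_k|x-x'|=\tau_z+\kappa_k\ell$, a contradiction. This proves the claim.

The shaded points within $2r_{k+1}$ of $y$ thus form a set of diameter at most $9\rho$. Let $|x-y|\le2r_{k+1}$, and follow a geodesic from $y$ to $x$ in hops of length $r_k$, the last possibly shorter. At most $9\rho/r_k+1$ hops start at shaded points, and each of these increases $f_k$ by at most $\kappa r_k$. Hence
$$f_k(x)\le\tau_y+v_k|x-y|+E_k.\tag{3.5}$$

Suppose that $|w-y|\ge E_k$, and take $x$ on a geodesic from $y$ to $w$ with $|x-y|=E_k$. Then $f_{k+1}(x)\ge\tau_y+\kappa_{k+1}E_k$, whereas (3.5) gives $f_{k+1}(x)\le\tau_y+3E_k$. So $|w-y|<E_k$. For $|w'-w|\le r_{k+1}$, (3.5) now gives
$$f_{k+1}(w')\le\tau_y+v_kr_{k+1}+3E_k\le f_{k+1}(w)+v_{k+1}r_{k+1}.$$
This is $(\mathrm P_{k+1})$.

Finally, let $r_k\le|w|\le r_{k+1}$. The origin is a $(k+1)$-source of itself. By (3.2) and (3.4), no point within $r_{k+1}$ of $0$ has a $k$-source in $\mathcal B_k$. Iterating $(\mathrm P_k)$ gives $f_k(w)\le2(|w|+r_k)\le4|w|$. Since $\kappa_k\ge32$, any $k$-source of $w$ satisfies (3.1). ∎

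We now return to the infection. Let $\pi$ be a planar projection, and let $L\ge1$ and $h>0$ satisfy
$$h\le t,\qquad 24\kappa ah\le L^2.\tag{3.6}$$
For $z\in\mathbb Z^2$ define the *block* $V_z$ and its neighborhood $U_z$ by
$$V_z=\pi^{-1}\big(Lz+[-L/2,L/2)^2\big),\qquad U_z=\bigcup_{|y-z|\le3}V_y.$$
Let $2h\tau_z$ be the first time at which a $B$-particle visits $V_z$. The set of vertices visited by any given time is connected, so (a) holds.

For $|y-z|\le2$, put
$$Y_{z,y}(s)=\{\omega\in D:\ X\in U_z,\ T\le s,\ \beta^X\text{ visits }V_y\text{ before time }h\}.$$
Fix $K>2$. Let $\mathcal B$ be the set of $z$ for which some $Y_{z,y}(s)$ has measure at least $K$ and contains no particle.

**Lemma 3.2.** *The set $\mathcal B$ satisfies the hypothesis of Proposition 3.1 with $p=25e^{1-K/2}$.*

*Proof.* Let $Z$ be as in the proposition, so that the sets $U_z$, $z\in Z$, are disjoint. Fix one of the $25$ choices of $y$ for each $z\in Z$. Let $F=1$ on each $Y_{z,y}(\infty)$ up to and including the first particle found in that set, and let $F=0$ elsewhere. Then $F$ is predictable and $\Sigma(F)\le|Z|$. If these choices witness $Z\subseteq\mathcal B$, then $\Lambda(F)\ge K|Z|$, because marks are examined in order of $T$. Apply Lemma 2.1. ∎

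Let
$$\eta(R)=\sup\{P_s(x,y):s\ge0,\ d(x,y)\ge R\}.$$
Then $\eta(R)\to0$ as $R\to\infty$. Indeed, $P_s(x,y)\le Cs^{-1/2}$ on every infinite connected graph of bounded degree [17, Chapter 6], and $P_s(x,y)\le\mathbb P(\mathrm{Poisson}(s)\ge d(x,y))$.

The next lemma says that many particles are available around a fresh block. It uses only the past of the infection.

**Lemma 3.3.** *Let $z$ be fresh, let $s\le2h\tau_z+h$, and suppose $2(n-1)\Delta^2\eta(R)\le1$. Suppose that $I$ contains points $(y_i,r_i)$, $1\le i\le n$, with $r_i\le s$. Suppose also that the $y_i$ are at mutual distances at least $R$ and lie in blocks $V_y$ with $|y-z|\le1$. Then*
$$\mu(\omega\in D:\ X\in U_z,\ T\le s)\ge\frac{\lambda n}{4\Delta}.$$

*Proof.* For a rate-$a$ walk, let $\mathcal A$ be the event that, for every $j\ge2$, its projection moves by less than $2^{j-1}L$ up to time $6\kappa h2^j$. The projection is a martingale whose displacement at time $r$ has second moment at most $ar$. Doob's inequality and (3.6) give
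$$\mathbb P^a_x(\mathcal A^c)\le\sum_{j\ge2}\frac{6\kappa ah2^j}{4^{j-1}L^2}\le\frac12 .$$
Let $\mathcal W_i$ be the set of marks with $\alpha(r_i)=y_i$ whose reversed path from that point obeys $\mathcal A$ for as long as it is defined. By (2.2), $\mu(\mathcal W_i)\ge\lambda/(2\Delta)$.

Suppose that a path in $\mathcal W_i$ is in $V_y$ at time $r_i-r$, where $k=|y-z|\ge4$. Its projection is then at distance at least $(k-2)L\ge kL/2$ from $\pi(y_i)$. Taking $2^j\le k<2^{j+1}$ in the definition of $\mathcal A$ gives $r>3\kappa hk$. Therefore
$$r_i-r<2h(\tau_z-\kappa k)\le2h\tau_y,$$
so the infection has not yet visited $V_y$. The contact point of the path thus has $X\in U_z$ and $T\le r_i$.

Finally, $\mu(\mathcal W_i\cap\mathcal W_j)\le\lambda\Delta\eta(R)$ for $i\ne j$. The union of the $\mathcal W_i$ has measure at least $n\lambda/(2\Delta)-\binom n2\lambda\Delta\eta(R)\ge\lambda n/(4\Delta)$. ∎

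*Proof of item 1 of Theorem 1.3.* By Lemma A.1 we may assume that $G$ has a planar projection. Given $\varepsilon$, choose $K$ so that Proposition 3.1 applies to $\mathcal B$.

Let $q$ be a lower bound for the probability that a rate-$b$ walk from any vertex of $U_z$ visits $V_y$ before time $h$, whenever $|y-z|\le2$. Suppose that the integers $n,R$ satisfy
$$\frac{q\lambda n}{4\Delta}\ge K,\qquad2(n-1)\Delta^2\eta(R)\le1,\qquad(n-1)R\le L.\tag{3.7}$$
Integrating out $\beta$ shows that, under the hypotheses of Lemma 3.3, every $Y_{z,y}(s)$ has measure at least $K$. If $z\notin\mathcal B$, each of these sets then contains a particle. So every $V_y$ with $|y-z|\le2$ is visited by time $s+h$.

We verify (b). Let $z\notin\mathcal B$ be fresh, with $|z|\ge2$. The vertices visited by time $s=2h\tau_z$ form a connected set containing $o$ and some $y_1\in V_z$. Since $d(o,y_1)\ge L$, this set contains vertices at distances $0,R,\dots,(n-1)R$ from $y_1$. They satisfy the hypotheses of Lemma 3.3, and (b) follows at $z$.

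For $|z|\le1$, let $\mathcal H$ be the event that particle $0$ reaches distance $(n-1)R$ from $o$ before time $h$. On $\mathcal H\cap\{0\notin\mathcal B\}$, apply the same reasoning to the fresh point $0$, with $s=h$ and $y_1=o$. It gives $\tau_y\le1$ for all $|y|\le2$, which implies (b) for $|z|\le1$.

Thus (3.1) holds with probability at least $\mathbb P(\mathcal H)-\varepsilon$. It implies survival and linear spread. It remains to arrange (3.6) and (3.7). Put $\xi=1/(24\kappa a)$, and take $q_0,L_0$ from Lemma A.2.

For fixed $\lambda$, take $h=\xi L^2$ and $q=q_0$. Choose $n$, then $R$, and then $L\ge L_0$ so large that (3.7) holds and $\mathbb P(\mathcal H)\ge1-\varepsilon$. This choice works for all $t\ge h$.

For fixed $t$, take $L=L_0$, $h=\min\{t,\xi L_0^2\}$ and $n=1$. Then $\mathcal H$ always holds, and Lemma A.2 gives some $q>0$. This choice works for all $\lambda\ge4\Delta K/q$. ∎

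### 3.2 Non-Amenable Graphs

By Kesten's criterion [17, Chapter 6], there is $\gamma>0$ such that $P_s$ has norm at most $e^{-\gamma s}$ on $\ell^2(V,\deg)$. Its norm on the unweighted space $\ell^2(V)$ is then at most $\sqrt\Delta\,e^{-\gamma s}$. The use of this gap to make walks escape a set goes back to [5], and is also the basis of the frog argument in [2]. We apply it to sets in space-time.

**Proposition 3.4.** *If $G$ is non-amenable, there are $t_0\ge1$ and $c,C>0$ such that $\Theta(\lambda,t)\ge1-e^{-c\lambda t}$ whenever $t\ge t_0$ and $\lambda t\ge C$.*

*Proof.* Let $\Gamma=I\cap(V\times\mathbb Z)$ and $\Gamma_k=\{x:(x,k)\in\Gamma\}$. Particle $0$ alone ensures that $|\Gamma|\ge t$. Put $m=\lfloor t\rfloor-1$. For $\omega\in D_n$, define
$$F(\omega)=\frac1m\,\#\Big\{1\le j\le m:\ \big(\beta^X(\lfloor T\rfloor+j-T),\ \lfloor T\rfloor+j\big)\notin I_n\Big\}.$$
This is predictable and takes values in $[0,1]$. The points counted for a particle are new points of $\Gamma$, so $\Sigma(F)\le|\Gamma|/m$.

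Suppose that the infection dies out, so that $\Gamma$ is finite. Let $H(\alpha)$ count the $k$ with $\alpha(k)\in\Gamma_k$. With inner products in $\ell^2(V,\deg)$,
$$\int H\,d\nu=\sum_k\|\mathbf 1_{\Gamma_k}\|^2\ge|\Gamma|,\qquad\int H^2d\nu=\sum_{k,l}\langle\mathbf 1_{\Gamma_k},P_{a|k-l|}\mathbf 1_{\Gamma_l}\rangle\le\frac{2}{1-e^{-\gamma a}}\int H\,d\nu .$$
Every mark with $H>0$ lies in $D$, so the Cauchy–Schwarz inequality gives
$$\mu(D)\ge c_1\lambda|\Gamma|.\tag{3.8}$$

Let $\psi_l(x)$ be the measure of the marks in $D$ with $X=x$ and $\lfloor T\rfloor=l$. By (2.1), $\psi_l(x)\le\lambda\Delta(1+a)$, and hence $\sum_{l,x}\psi_l(x)^2\le C\lambda\mu(D)$. We also have $P_{b(j-r)}\le e^bP_{bj}$ entrywise for $0\le r<1$. Integrating out $\beta$ and using $I_n\subseteq I$, we obtain
$$\begin{aligned}
\int_D(1-F)\,d\mu&\le\frac{e^b}m\sum_{j\ge1}\sum_{l,x}\psi_l(x)\,P_{bj}\mathbf 1_{\Gamma_{l+j}}(x)\\
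&\le\frac Cm\sum_{j\ge1}e^{-\gamma bj}\sqrt{\lambda\mu(D)|\Gamma|}\ \le\ \frac{C'}m\,\mu(D).
\end{aligned}$$
The second step is Cauchy–Schwarz in $(l,x)$, and the third uses (3.8).

For $m\ge2C'$ it follows that $\Lambda(F)\ge\mu(D)/2$. If also $c_1\lambda m\ge8$, then on extinction
$$\tfrac12\Lambda(F)-\Sigma(F)\ge\Big(\frac{c_1\lambda}4-\frac1m\Big)|\Gamma|\ge\frac{c_1\lambda t}8 .$$
Lemma 2.1 completes the proof. ∎

The range $t\le t_0$ is treated in the next subsection.

### 3.3 Graphs of Exponential Growth

A *guide* is a random infinite nearest-neighbor path $\gamma=(\gamma_k)_{k\ge0}$ from $o$ such that, for some $C,\delta>0$,
$$\mathbf P(\gamma_k=y)\le Ce^{-2\delta k}\quad\text{for all }k,y.\tag{3.9}$$
The guide is an auxiliary object, and $\mathbf E$ averages over it alone. Guides play the role of the geodesic trees in Lyons' proof that exponential growth implies $p_c<1$ [16].

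**Lemma 3.5.** *Non-amenable graphs and quasi-transitive graphs of exponential growth have guides.*

*Proof.* In the first case, use discrete-time simple random walk. In the second, we use Patterson's construction [19]. Let $b_n$ be the largest size of a sphere of radius $n$. This sequence is submultiplicative, so $b_n\ge e^{gn}$, where $g=\lim n^{-1}\log b_n>0$.

For $g<s<g+1$, put $Z_s(x)=\sum_ze^{-sd(x,z)}$. Quasi-transitivity gives $Z_s(x)\le CZ_s(o)$ for all $x$. It also gives $\sum_nb_ne^{-sn}\le CZ_s(o)$, so $Z_s(o)\to\infty$ as $s\downarrow g$.

Choose $z$ with probability $e^{-sd(o,z)}/Z_s(o)$, and take a geodesic from $o$ to $z$. Its $k$th vertex is $y$ with probability at most $e^{-sk}Z_s(y)/Z_s(o)\le Ce^{-gk}$. Its length tends to infinity in probability as $s\downarrow g$. Any subsequential limit is a guide. ∎

**Proposition 3.6.** *If $G$ has a guide, then $\Theta(\lambda,t)\ge1-e^{-c\lambda\min\{t,1\}}$ whenever $\lambda\min\{t,1\}\ge C$.*

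*Proof.* Choose $M\ge1$ with $e^{\delta M}\ge2\Delta$, and put
$$H_\gamma(x)=\min_{k\ge0}\big(M\,d(x,\gamma_k)-k\big).$$
By (3.9),
$$\mathbf E\,e^{-\delta H_\gamma(x)}\le\mathbf E\sum_ke^{\delta k-\delta Md(x,\gamma_k)}\le C_1\quad\text{for all }x.\tag{3.10}$$
In particular, the minimum is almost surely attained. The function $H_\gamma$ is $M$-Lipschitz, and $H_\gamma(o)\le0$. Every $x$ has a neighbor $y_\gamma(x)$ at which $H_\gamma$ is smaller by at least $1$. To find it, step towards a minimizing $\gamma_k$, or step to $\gamma_{k+1}$ if $x=\gamma_k$.

In this proof, $\tau_x$ is the first time at which a $B$-particle visits the vertex $x$. Almost surely, the finite values of $\tau$ are distinct. Set $v=M(2a+1)$ and $h=\min\{t,1/(2v)\}$, and give $x$ the *score*
$$\sigma_\gamma(x)=H_\gamma(x)+v\tau_x .$$
The first *leader* for $\gamma$ is $o$. Each subsequent leader is the earliest visited vertex whose score is at least $1/2$ below that of the previous leader.

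Every vertex $y$ visited before a leader $x$ has a larger score than $x$. Since $H_\gamma$ is $M$-Lipschitz, this gives
$$\tau_y>\tau_x-\frac{d(x,y)}{2a+1}.\tag{3.11}$$

For a visited vertex $x$ and a neighbor $y$, let $Y_{xy}$ be the set of marks with contact point $(x,\tau_x)$ for which the first jump of $\beta^x$ goes to $y$ and occurs before time $h$. These sets are disjoint.

We bound their measure when $x$ is a leader. Let $J(r)$ count the jumps of a rate-$a$ walk. With probability at least $1/2$, we have $J(r)\le(2a+1)r$ for all $r$, by Doob's inequality for the reverse martingale $J(r)/r$. If the reversed path from $(x,\tau_x)$ has this property, then by (3.11) it avoids $I$ before time $\tau_x$. So (2.2) gives
$$\mu(Y_{xy})\ge K:=\frac{\lambda(1-e^{-bh})}{2\Delta^2}\ge c\lambda\min\{t,1\}.\tag{3.12}$$

Define the weights
$$W_{xy}=C_1^{-1}\,\mathbf E\big[e^{-\delta\sigma_\gamma(x)};\ x\text{ is a leader for }\gamma,\ y=y_\gamma(x)\big].$$
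They are at most $1$ by (3.10), and $W_{xy}$ is determined by the visits up to time $\tau_x$. Let $F=W_{xy}$ on $Y_{xy}$ up to and including the first particle found there, and let $F=0$ elsewhere. Then $F$ is predictable.

Suppose that the infection dies out. Each $\gamma$ then has a last leader $x_\gamma$. Put
$$\Phi=C_1^{-1}\mathbf E\,e^{-\delta\sigma_\gamma(x_\gamma)}\ge C_1^{-1}.$$
The scores of successive leaders drop by at least $1/2$, so
$$\Sigma(F)\le\sum_{x,y}W_{xy}\le\frac{\Phi}{1-e^{-\delta/2}} .$$
For $x=x_\gamma$ and $y=y_\gamma(x)$, the set $Y_{xy}$ contains no particle. Otherwise $\sigma_\gamma(y)\le\sigma_\gamma(x)-1+vh\le\sigma_\gamma(x)-1/2$, and there would be another leader. Hence (3.12) gives $\Lambda(F)\ge K\Phi$.

For large $K$, extinction therefore implies $\frac12\Lambda(F)-\Sigma(F)\ge K/(4C_1)$. Apply Lemma 2.1. ∎

*Proof of items 2 and 3 of Theorem 1.3.* Item 3 follows from Lemma 3.5 and Proposition 3.6. Item 2 follows from Proposition 3.4 when $t\ge t_0$. When $t\le t_0$ it follows from Proposition 3.6, since then $\min\{t,1\}\ge t/t_0$. ∎

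## 4 A Graph with $p_c<1$ and No Phase Transition

We prove Theorem 1.5. To cross a strip of logarithmic width, the infection must consume a positive density of its particles. We arrange that this loss reaches the next part of the strip before the infection does, and we repeat this many times.

**The construction.** For $k\ge2$, put $W=3^k$, $N=2^W$ and $\ell=W^3$. For $1\le j\le k$, put
$$Q_j=\ell^{2(k+1-j)},\qquad L_j=N\ell^{2k(k-j)+1},$$
and set $Q_0=Q_{k+1}=Q_1$. As $k\to\infty$, we have $Q_j=N^{o(1)}$ and $L_j=N^{1+o(1)}$, uniformly in $j$.

The $k$th *piece* is built from a horizontal strip of $\mathbb Z^2$ of width $W$. From left to right, the strip is divided into buffer $1$, stage $1$, buffer $2$, …, stage $k$, buffer $k+1$. Buffer $j$ has $2Q_j+1$ columns, and stage $j$ has $L_j$ columns.

Each stage $j$ has a *hub*, which is a $3$-regular expander with $L_j/\ell$ vertices. The spectral gaps of the hubs are bounded below uniformly. The bottom vertex of every $\ell$th column of the stage is joined to its own hub vertex by a path of length $\ell$, called a *wire*.

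Form $G$ by concatenating the pieces along their bottom rows, and let $o$ be the lower left corner. The degrees are at most $4$. The graph contains a wedge $\{(x,y)\in\mathbb Z^2:x\ge0,\ 0\le y\le c\log(1+x)\}$, and such wedges have $p_c<1$ [10, Section 11.5].

Fix $\lambda,a,b>0$ and rescale time so that $t=1$. We work in the $k$th piece and let $k\to\infty$. Constants may depend on $\lambda,a,b$, but not on $k$ or $j$.

For $1\le j\le k$, let $H_j$ be the subgraph extending from the middle column of buffer $j$ to the middle column of buffer $k+1$, with its hubs and wires. Let $H_0$ be the whole graph up to the latter column. Write $\partial H_j$ for these end columns and $V_j$ for the sum of the degrees in $H_j$. Then $V_j\asymp WL_j$ for $j\ge1$, and $V_0=N^{1+o(1)}$. For $1\le j<k$, set $u_j=V_{j+1}Q_{j+1}\ell$. The definitions give
$$N\le u_j=o(L_j),\qquad Wu_j/Q_j=o(V_{j+1}).\tag{4.1}$$

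**Lemma 4.1.** *Let $1\le j<k$. From any starting point, the rate-$a$ walk on the finite graph $H_j$ is in $H_{j+1}$ at time $u_j$ with probability $(1+o(1))V_{j+1}/V_j$.*

*Proof.* Let $\mathcal E(f)$ be the sum of the squared increments of $f$ over the edges of $H_j$. Let $\bar f$ be the mean of $f$ on the hub of stage $j$. The sum of $(f-\bar f)^2$ over that hub is at most $C\mathcal E(f)$.

Stage $j$, with its wires and hub, splits into connected cells of size at most $2W\ell$ and diameter at most $3\ell$, each containing one hub vertex. By Cauchy–Schwarz along paths within cells, the sum over these cells is at most $CW\ell^2\mathcal E(f)$.

Each vertex of a later stage, including its wires and hub, is within distance $CQ_{j+1}$ of the hub of stage $j$. It therefore contributes at most $CQ_{j+1}\mathcal E(f)$. The buffers contribute $N^{o(1)}\mathcal E(f)$ in total.

The relaxation time of $H_j$ is thus at most $CV_{j+1}Q_{j+1}$. At time $u_j$, the transition probabilities equal the stationary ones up to relative error $V_je^{-c\ell}=o(1)$. ∎

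Let $A_m(U)$ be the number of $A$-particles in $U$ at time $m$. An *$A$-path* is the full path $\alpha$ of a particle, whether or not it gets infected. Call $U$ *active* at an integer time $m$ if some particle infected in $U$ during $(m-1,m]$ has a child after time $m$. Take $\theta$ from Lemma 2.2.

**Lemma 4.2.** *With probability tending to one, the following hold for all integers $0\le m<m'\le N^2$, all $0\le j\le k$, and all wires of the $k$th piece.*

1. *If a particle is infected at $x\in H_0$ during $(m-1,m]$, then its descendants infected by time $m'$ are infected within distance $\theta(m'-m+1)+W^2$ of $x$.*
2. *We have $A_m(H_j)\le2\lambda V_j$. At most $C\ell$ of the $A$-paths visit a given wire during $[m-1,m+\ell]$. If $m'-m\ge N$, then at most $CW(m'-m)/Q_j$ of them visit $\partial H_j$ during $[m,m']$.*
3. *If $1\le j<k$ and $m'=m+u_j$, then $A_{m'}(H_{j+1})/V_{j+1}\le A_m(H_j)/V_j+o(1)$.*
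4. *No wire is active at $\lfloor\ell/(3\theta)\rfloor$ consecutive times starting from $m$. If $m'-m\ge N$ and $H_j$ is active at all integer times in $(m,m']$, then*
$$A_{m'}(H_j)\le A_m(H_j)-cW(m'-m).$$

*Proof.* There are polynomially many events in $N$, so it suffices to bound each failure probability by $Ce^{-cW^2}$. Item 1 follows from Lemma 2.2 and Markov's inequality.

The counts in item 2 are bounded by Poisson variables, so it suffices to bound their means. The first two means are bounded by the comparison $\mu\le\lambda\nu$ and (2.1). For the third, consider a path that visits the middle column of buffer $j$ during $[m,m']$. Either it is in that buffer at time $m'$, or it makes a horizontal jump out of the column and then reaches an end of the buffer before returning. By gambler's ruin, a given jump has the latter property with probability $1/Q_j$. The same applies to buffer $k+1$. The mean is thus at most $CW(Q_1+(m'-m)/Q_j)$, and $Q_1Q_j\le N$.

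For item 3, the paths that visit $\partial H_j$ contribute $o(V_{j+1})$, by item 2 and (4.1). Every other contribution comes from an $A$-particle that is in $H_j$ at time $m$. Given the configuration at that time, their $A$-paths are independent walks, and they agree with walks on $H_j$ until they hit $\partial H_j$. Lemma 4.1 and Chernoff's inequality prove item 3.

For item 4, call an integer time $r$ *$M$-light* for $U$ if at most $M$ infections occur in $U$ during $(r-1,r]$. This is determined by $\mathcal G_r$, while activity at time $r$ is determined by $\mathcal G_{r+1}$. By Lemma 2.3, the probability that the first $n$ such times in a given interval exist and are all active is at most
$$(1-e^{-CM})^n.\tag{4.2}$$

For a wire, item 2 shows that at least half of the $\lfloor\ell/(3\theta)\rfloor$ times are $M$-light for a constant $M$. Then (4.2) is at most $e^{-c\ell}$.

For $H_j$, take $M=c'W$ with $e^{-CM}\ge N^{-1/2}$. Outside an event of probability $e^{-\sqrt N/2}$, activity throughout $(m,m']$ forces at least $c'W(m'-m)/2$ infections in $H_j$. Each infection uses up an $A$-particle. By item 2, only $o(W(m'-m))$ particles enter $H_j$ in that period. ∎

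*Proof of Theorem 1.5.* We show that survival is incompatible with the event in Lemma 4.2 for large $k$.

If the infection survives, there is an infinite line of descent, since each particle has finitely many children. Let $y_m$ be the infection site of the last member of this line infected by time $m$. That member was infected during $(m-1,m]$ and has a child after time $m$. So every set containing $y_m$ is active at time $m$.

Since $V_0=N^{1+o(1)}$, items 2 and 4 show that $y_m$ cannot stay in $H_0$ up to time $N^2$. Let $\sigma\le N^2$ be its first exit time. By item 1, its steps up to time $\sigma$ have length $o(\ell)$.

Before time $\sigma$, the sequence $y_m$ never gets halfway along a wire of the $k$th piece. By item 1, doing so would keep it in that wire for at least $\ell/(3\theta)$ consecutive times, contrary to item 4. Assign to each wire vertex the column to which its wire is attached. Two vertices in the strip or in the near halves of wires, whose columns differ by at least $\ell$, are at distance at least $\ell$. By item 1, the column of $y_m$ therefore changes by less than $\ell$ in $\ell/(2\theta)$ steps.

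For $1\le j\le k$, let $\sigma_j$ be the last time before $\sigma$ at which $y_m\notin H_j$. The sequence crosses stage $j$ between times $\sigma_j+1$ and $\sigma_{j+1}+1$, so $\sigma_{j+1}-\sigma_j\ge cL_j$ for $j<k$. Apply item 4 with $m=\sigma_j$ and $m'=\sigma_{j+1}-u_j$, and then apply item 3. Since $u_j=o(L_j)$ and $V_j\asymp WL_j$, we get
$$\frac{A_{\sigma_{j+1}}(H_{j+1})}{V_{j+1}}\le\frac{A_{\sigma_j}(H_j)}{V_j}-\delta,$$
where $\delta>0$ does not depend on $j$ or $k$. By item 2 the first of these ratios is at most $2\lambda$. Hence $A_{\sigma_k}(H_k)/V_k\le2\lambda-(k-1)\delta$, which is negative for large $k$. This contradiction shows that $\Theta(\lambda,t)=0$. ∎

## A Appendix

### A.1 Existence of Planar Projections

**Lemma A.1.** *Every quasi-transitive graph of superlinear polynomial growth has a planar projection.*

*Proof.* We use Trofimov's theorem [22]. It says that a transitive graph of polynomial growth has an automorphism-invariant partition into finite blocks such that the automorphism group of the quotient graph is finitely generated, virtually nilpotent, and has finite vertex stabilizers. Apply it to the orbit of $o$, made into a connected graph by joining vertices within a suitable bounded distance.

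The image of $\mathrm{Aut}(G)$ acts transitively on the quotient with finite stabilizers. It is therefore virtually nilpotent and quasi-isometric to $G$, so it is not virtually cyclic. It has a torsion-free nilpotent subgroup of finite index, and this subgroup surjects onto $\mathbb Z^2$. Let $\Gamma\le\mathrm{Aut}(G)$ be the preimage of the subgroup, and let $\varphi:\Gamma\to\mathbb Z^2$ be the resulting surjection.

The group $\Gamma$ has finitely many orbits, with representatives $x_i$. Every vertex stabilizer has a finite-index subgroup fixing $o$, so its image under $\varphi$ is finite and hence trivial. Thus $\pi_0(\gamma x_i)=\varphi(\gamma)$ is well defined, and it has bounded increments along edges.

Let $P$ be the one-step transition matrix of simple random walk. The function $(P-1)\pi_0$ is $\Gamma$-invariant, and the walk induces an irreducible finite chain on the orbits. So there is a $\Gamma$-invariant $w$ such that $\pi=\pi_0+w$ has $(P-1)\pi$ equal to a constant vector. By the Varopoulos–Carne bound [17, Chapter 13], the walk has zero speed on a graph of polynomial growth. The constant vector is therefore zero.

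Choose $\gamma_1,\gamma_2\in\Gamma$ mapping to the standard basis vectors $e_1,e_2$. For $x=\gamma x_i$, the vertex $y=\gamma\gamma_jx_i$ is within bounded distance of $x$ and has $\pi(y)-\pi(x)=e_j$. Translating and rescaling $\pi$ gives a planar projection. ∎

For the Grigorchuk group, we use two standard facts about its right action on the rays of the binary tree [4], [12, Chapter VIII]. First, the Schreier graph of a generic ray is a two-sided line with loops and with edges of multiplicity one or two. It carries a harmonic coordinate $f$ with increments $1$ and $1/2$. Second, the elements supported on a given first-level subtree form a finitely generated group that fixes no ray of that subtree.

Take generic rays $\zeta_0,\zeta_1$ in different first-level subtrees, and put $\pi(g)=(f(\zeta_0g),f(\zeta_1g))$. This map is harmonic and Lipschitz. By the second fact, from any $g$ a word of bounded length changes either chosen coordinate by at least $1/2$ and fixes the other. So $\pi$ is a planar projection after normalization.

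### A.2 Steering the Projected Walk

**Lemma A.2.** *Let $\pi$ be a planar projection and let $\xi>0$. There are $q_0>0$ and $L_0\ge1$ with the following property. If $L\ge L_0$ and $\|w-\pi(x)\|\le8L$, then a rate-$b$ walk from $x$ visits $\{y:\|\pi(y)-w\|<L/2\}$ before time $\xi L^2$ with probability at least $q_0$. For fixed $L\ge L_0$ and $h>0$, it does so before time $h$ with probability bounded below uniformly in $x,w$.*

*Proof.* Realize the walk as a lazy discrete-time walk driven by a Poisson clock of rate $2b$. Take $r$ from Definition 1.2, which we may assume is a positive integer. The increment $Y$ of $\pi$ over $r$ lazy steps from a vertex $y$ has mean zero and norm at most $r$. Its covariance matrix $S(y)$ is uniformly positive definite, because each vertex of $B_y(r)$ is reached with probability at least $(2\Delta)^{-r}$.

Put $\xi'=\min\{b\xi/r,\,1/(32r^2)\}$, $n=\lfloor\xi'L^2\rfloor$ and $v=(w-\pi(x))/n$. Tilt each of $n$ consecutive groups of $r$ steps by the factor $1+\langle S(y)^{-1}v,Y\rangle$. These factors are positive for large $L$.

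Under the tilted law, each increment has conditional mean $v$. The final value of $\pi$ thus has mean $w$ and total variance at most $nr^2\le L^2/32$. It is within distance less than $L/2$ of $w$ with probability at least $7/8$.

Under the original law, the likelihood ratio has second moment at most $(1+C\|v\|^2)^n\le e^{C'/\xi'}$. By Cauchy–Schwarz, the same event has original probability at least $\frac12e^{-C'/\xi'}$.

Independently of the steps, the clock rings $nr$ times before time $\xi L^2$ with probability at least $1/2$. It does so before any fixed $h>0$ with positive probability. ∎
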